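\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\area}{area}

\title{\scshape A short proof of the explosive appearance\\ of cores on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infect the sites of a two-dimensional discrete torus one by one in a uniformly random order, and run bootstrap percolation after each step. Hartarsky and Lichev proved that, one step before the whole torus becomes infected, the closure is typically barely larger than the set of initial infections. Their theorem covers the square lattice, the triangular lattice and large convex neighbourhoods invariant under a quarter turn.

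We give a short self-contained proof of this theorem, with the optimal error term for each model. The main step is to compare area with perimeter. If infection reaches the centre of a box of radius $R$ containing no initial infections, then it occupies order $R^2$ sites of the box, but it has only $O(R)$ boundary sites in a suitable sense. It therefore contains a large square.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Background}

In bootstrap percolation with threshold $r$, a vertex of a graph becomes infected forever once $r$ of its neighbours are infected. The model was introduced on trees in \cite{CLR} and on lattices in \cite{KL}. On a $\Delta$-regular graph, the vertices that are never infected form the $(\Delta-r+1)$-core of the subgraph induced by the initially healthy vertices. Results on the spread of infection are therefore also results on the emergence of cores.

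For $k\ge3$, the $k$-core of the Erd\H os--R\'enyi process already has linear size when it first appears \cite{Luczak,PSW}. On planar lattices, the location of the transition is well understood, both for the two-neighbour model \cite{AL,Holroyd} and for more general rules \cite{GG,BSU,BDMS,DCH}. Answering a question of Benjamini, Hartarsky and Lichev \cite{HL} described what happens at the hitting time itself: a single new infection takes the density of the closure from $o(1)$ to $1$. For nearest-neighbour models they use the rectangles process of Aizenman and Lebowitz \cite{AL} and its hexagonal analogue. For large neighbourhoods no such description of the closure is available, and most of their paper is devoted to a geometric construction that replaces it. We know of no other proof of their theorem. Here we show that a counting argument can take the place of this construction.

\subsection{Models}

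A model consists of a finite \emph{neighbourhood} $\cK\subset\bbZ^2$ and an integer \emph{threshold} $r$. Given a set $X$ of \emph{initial infections}, in $\bbZ^2$ or in the torus $\bbT=(\bbZ/n\bbZ)^2$, put $X_0=X$ and
\[X_{\theta+1}=X_\theta\cup\{x:|(x+\cK)\cap X_\theta|\ge r\},\qquad [X]=\bigcup_{\theta\ge0}X_\theta.\]
The set $[X]$ is the \emph{closure} of $X$. Order the sites of $\bbT$ uniformly at random, let $A(t)$ consist of the first $t$ of them, and set
\[\tau=\min\{t:[A(t)]=\bbT\}.\]

We treat the same models as \cite{HL}. The square and triangular lattices correspond to
\begin{align*}
\cK_\square&=\{(0,0),\pm(1,0),\pm(0,1)\},& r_\square&=2,\\
\cK_\triangle&=\cK_\square\cup\{\pm(1,-1)\},& r_\triangle&=3.
\end{align*}
For the large neighbourhoods, let $K\subset\bbR^2$ be closed, convex and invariant under the rotation by $\pi/2$ about the origin. Normalise it so that $\max_{k\in K}\|k\|=1$, where $\|\cdot\|$ is the Euclidean norm. For $s\ge1$, let
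\[\cK_s=(sK)\cap\bbZ^2,\qquad r_s=1+\min_{v\in\bbR^2\setminus\{0\}}|\{k\in\cK_s:\ip kv<0\}|.\]

\subsection{Results}

\begin{theorem}
\label{th:main}
For every $K$ as above there is $s_0$ with the following property. Let $(\cK,r)$ be $(\cK_\square,r_\square)$, $(\cK_\triangle,r_\triangle)$ or $(\cK_s,r_s)$ with $s\ge s_0$. Then there is $C=C(\cK)>0$ such that
\[\lim_{n\to\infty}\bbP\left(|[A(\tau-1)]|\ge\tau\left(1+\frac{C}{(\log n)^{r-1}}\right)\right)=0.\]
\end{theorem}

The statement in \cite[Theorem~1]{HL} has the error term $C/\log n$, with $C$ independent of $s$. It follows from Theorem~\ref{th:main} with $C=C(\cK_\square)$, because all the other models have $r\ge3$. The exponent $r-1$ cannot be improved: as remarked in \cite[Section~1.3]{HL}, the first step of the dynamics already infects order $\tau/(\log n)^{r-1}$ sites.

Our proof uses no earlier result on bootstrap percolation. Like that of \cite{HL}, it needs $s$ to be large, so it does not settle the conjecture on small $s$ in \cite[Question~2]{HL}.

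\section{Outline}
\label{sec:outline}
\subsection{The approach of Hartarsky and Lichev}

We keep the overall plan of \cite{HL}. At time $\tau-1$ the initial infections have density of order $1/\log n$, so few sites have $r$ of them nearby. If any other site outside $A(\tau-1)$ becomes infected, then the infection has travelled through a large box with no initial infections. One shows that
\begin{enumerate}
\item this creates a large fully infected square;
\item such a square invades the whole torus, unless an unusually dense cluster of initial infections lies within polylogarithmic distance.
\end{enumerate}
The torus is not yet infected at time $\tau-1$ and dense clusters are rare, so the theorem follows.

The first step is the hard one. In \cite[Section~5.1]{HL}, double counting gives an infected square whose side is a large multiple of $s$. This is far too small for the second step. The square is then enlarged repeatedly, by attaching bumps to a convex set and trimming the result to keep it convex and thick \cite[Sections~5.2 and~5.3]{HL}. This produces a long rectangle, which is then realigned and widened \cite[Section~5.4]{HL}.

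\subsection{Area against perimeter}

We obtain a square of any prescribed size at once. Suppose that the centre of a box of radius $R$ becomes infected, and that there are no initial infections in or near the box. Infection cannot enter a horizontal or vertical strip of width $2s$ through its sides. We use this fact in two ways, shown in Figure~\ref{fig:strips}.

First, the infection of any site can be traced backwards inside a strip until it leaves the box. We do this vertically from the centre, and then horizontally from the sites so found. The result is a comb of order $R^2$ infected sites.

Second, consider the healthy sites that touch an infected disc of radius much larger than $s$. Next to each of them lies an almost healthy slab. A piece of a strip closed at both ends by such slabs cannot be entered at all, and this implies that the box has only $O(R)$ such sites.

Double counting shows that at least half of the infected sites, up to $O(R)$ exceptions, have their nearest healthy site among these $O(R)$ sites. When $R$ is large, some infected site must then be far from all healthy ones. For the square and triangular lattices the slabs are unnecessary, since the classical perimeter argument gives the bound $O(R)$.

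The comb, the count of boundary sites and the comparison between them are what is new here. Several ingredients come from \cite{HL} and are reproved below in the form we need: the observation about strips, the idea of examining the first infected site in a piece of a strip, the double counting, and the fact that a droplet which has stopped growing can only be fed near its corners. The droplets are a variant of those of Bollob\'as, Smith and Uzzell \cite{BSU}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \y in {0,1.2,2.4,3.6} \fill[black!10] (-3,\y) rectangle (3,\y+0.8);
\draw[dashed] (-0.4,-0.3)--(-0.4,5) (0.4,-0.3)--(0.4,5);
\draw[thick,->] (0,0)--(0.2,0.4)--(-0.2,1)--(-0.1,1.6)--(0.25,2.2)--(0,2.8)--(-0.25,3.4)--(0.1,4)--(0,5);
\draw[->] (0.2,0.4)--(-1,0.6)--(-2,0.2)--(-3.3,0.4);
\draw[->] (-0.1,1.6)--(1,1.4)--(2,1.8)--(3.3,1.6);
\draw[->] (0,2.8)--(-1,2.6)--(-2,3)--(-3.3,2.7);
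\draw[->] (0.1,4)--(-1,4.2)--(-2,3.8)--(-3.3,4.1);
\fill (0,0) circle (2pt) node[below]{$0$};
\begin{scope}[xshift=9cm]
\fill[black!15] (-2.2,-0.44)--(2.2,0.44)--(2.2,1.04)--(-2.2,0.16)--cycle;
\fill[black!15] (-2.2,4.9)--(2.2,4.3)--(2.2,3.7)--(-2.2,4.3)--cycle;
\draw[dashed] (-0.8,-0.6)--(-0.8,5.2) (0.8,-0.6)--(0.8,5.2);
\fill (0,0) circle (2pt) node[below]{$y^-$};
\fill (0,4.6) circle (2pt) node[above]{$y^+$};
\fill (0,2.2) circle (2pt) node[right]{$y$};
\fill (-0.5,1.05) circle (2pt) node[right]{$u$};
\fill (-0.2,0.4) circle (2pt) node[right]{$w$};
\node at (0,3.2) {$P$};
\node at (2.9,0.8) {$W^-$};
\node at (2.9,4) {$W^+$};
\end{scope}
\end{tikzpicture}
\caption{Left: the comb of Lemma~\ref{lem:area}, with arrows pointing backwards in time. Right: the trapezoid $P$ between two almost healthy slabs in the proof of Lemma~\ref{lem:contacts}.}
\label{fig:strips}
\end{figure}

\section{Proof of Theorem~\ref{th:main}}
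\label{sec:proof}
\subsection{Preliminaries}

Throughout, $(\cK,r)$ is one of the models of Theorem~\ref{th:main}, and $s$ is large in terms of $K$ when $\cK=\cK_s$. For the $\square$ and $\triangle$ models we put $s=2$. In all cases $\cK$ is the set of lattice points of a centrally symmetric convex set, and its elements have norm at most $s$. The \emph{neighbours} of a site $x$ are the other sites of $x+\cK$. We write $\Lambda_t=[-t,t]^2\cap\bbZ^2$ and identify subsets of $\bbT$ with periodic subsets of $\bbZ^2$. An integer vector is \emph{primitive} if its coordinates are coprime.

For $v\ne0$, let $\cK^v=\{k\in\cK:\ip kv<0\}$. In each of our models $\min_v|\cK^v|=r-1$, and we call $v$ \emph{stable} if it attains this minimum. The following facts are close to statements in \cite{GG,HL}.

\begin{lemma}
\label{lem:K}
\leavevmode
\begin{enumerate}
\item[(a)] The four axis directions are stable. The number $|\cK|-1-2r$ equals $0$ for the $\square$ and $\triangle$ models, and lies in $[0,2s]$ for $\cK_s$.
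\item[(b)] If $v\in\bbZ^2$ is primitive and stable, then $\{\ip kv:k\in\cK\}$ is an interval of integers.
\end{enumerate}
\end{lemma}
\begin{proof}
By central symmetry, $v$ is stable exactly when the line through $0$ perpendicular to $v$ contains as many points of $\cK$ as possible. For $\square$ and $\triangle$ both parts follow by inspection, so let $\cK=\cK_s$.

The set $K$ contains a square inscribed in the unit circle, and hence the disc of radius $1/\sqrt2$ about $0$. Thus each half-axis contains the same number $m$ of non-zero points of $\cK$, with $\lfloor s/\sqrt2\rfloor\le m\le s$. A diagonal half-line from $0$ contains at most $\lfloor s/\sqrt2\rfloor$ such points, and any other half-line at most $s/\sqrt5<m$. So the axis directions are stable and $|\cK|=2(r-1)+2m+1$, which gives (a). We also see that primitive stable vectors lie in $\{-1,0,1\}^2$.

For (b), it now suffices to join each $k\in\cK\setminus\{0\}$ to $0$ by unit steps inside $\cK$. Let $k'$ be the rotation of $k$ by $\pi/2$. The square with vertices $\pm k,\pm k'$ lies in $sK$ and is given by $|\ip xk|+|\ip x{k'}|\le\|k\|^2$. It contains $k-e$, where $e$ is a unit axis vector with $\ip ek=\|k\|_\infty$. We conclude by induction on $\|k\|_1$.
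\end{proof}

The next lemma is a crude form of an argument from \cite{AL}. It only bounds the closure from above, and so works for all our models.

\begin{lemma}
\label{lem:cluster}
Let $Z\subset\bbZ^2$ and let $j\ge2$ be an integer. If $[Z]$ contains a translate of $\Lambda_{2sj}$, then $|Z\cap(z+\Lambda_{4sj})|\ge j$ for some $z\in Z$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is finite, and we use $\ell^\infty$ distances. Start with the partition of $Z$ into singletons. As long as two classes have axis-parallel bounding rectangles at distance at most $2s$, merge them. By induction, a class of $i$ sites has diameter at most $2s(i-1)$.

At the end, a site outside the rectangles has neighbours in at most one of them. It has at most $r-1$ neighbours there, since the axis directions are stable. Hence the rectangles cover $[Z]$, and one of them contains the given square. The corresponding class has more than $j$ sites. The first class with at least $j$ sites to be formed has fewer than $2j$ sites, and so has diameter at most $4sj$.
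\end{proof}

\subsection{The proof}

We say that $A\subset\bbZ^2$ is \emph{$L$-dense} if it meets $\{x+k,x+2k,\dots,x+Lk\}$ for all $x\in\bbZ^2$ and $k\in\cK\setminus\{0\}$. The two steps from the outline are the following deterministic statements, proved in Sections~\ref{sec:square} and~\ref{sec:droplets}.

\begin{proposition}
\label{prop:square}
For every $\rho\ge1$ there is $R\ge1$ such that, if $A\cap\Lambda_{3R}=\varnothing$ and $0\in[A]$, then $x+\Lambda_\rho\subset[A]$ for some $x\in\Lambda_R$.
\end{proposition}

\begin{proposition}
\label{prop:growth}
For every integer $\kappa\ge2$ there is $\rho\ge1$ such that the following holds for all integers $L\ge1$. If $A$ is $L$-dense and $\Lambda_\rho\subset[A]\ne\bbZ^2$, then $|A\cap(z+\Lambda_\rho)|\ge\kappa$ for some $z\in\Lambda_{\rho L}$.
\end{proposition}

We generate the random order by sorting independent uniform labels in $[0,1]$ attached to the sites of $\bbT$. Let $A_-$ and $A_+$ be the sets of sites with labels at most $p_-=\eps/\log n$ and $p_+=1/(\eps\log n)$, respectively. The order of magnitude of $\tau$ is known \cite{AL,BDMS,DCH}. For completeness, Appendix~\ref{app} gives a short proof of the version we use.

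\begin{lemma}
\label{lem:time}
Let $L=\lceil(\log n)^3\rceil$ and let $\eps=\eps(\cK)>0$ be small enough. With probability tending to $1$, the set $A_-$ is $L$-dense, $[A_-]\ne\bbT$ and $[A_+]=\bbT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\rho$ from Proposition~\ref{prop:growth} with $\kappa=r+7$, and then $R$ from Proposition~\ref{prop:square}. Put $a=6R+s$ and $M=ra$. We work on the event of Lemma~\ref{lem:time}, on which $A=A(\tau-1)$ satisfies $A_-\subset A\subset A_+$. In particular $A$ is $L$-dense, and $[A]\ne\bbZ^2$ by the definition of $\tau$.

Consider $x\in[A]\setminus A$ with $|A\cap(x+\Lambda_M)|<r$. For each $l\in\{0,a,\dots,(r-1)a\}$, take a site of $(x+\Lambda_l)\setminus A$ that is infected first. It has $r$ previously infected neighbours, all in $x+\Lambda_M$. One of them, say $x_l$, is not in $A$, and so
\[l<\|x_l-x\|_\infty\le l+s.\]
The $r$ boxes $x_l+\Lambda_{3R}$ are disjoint and contained in $x+\Lambda_M$, so one of them avoids $A$. By Proposition~\ref{prop:square}, $[A]$ contains a translate of $\Lambda_\rho$ centred in $x+\Lambda_M$. By Proposition~\ref{prop:growth}, some $z\in x+\Lambda_{M+\rho L}$ satisfies $|A\cap(z+\Lambda_\rho)|\ge r+7$.

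Counting on the torus, we obtain $|[A]\setminus A|\le N_1+|\Lambda_{M+\rho L}|\,N_2$, where
\[N_1=|\{x\in\bbT:|A_+\cap(x+\Lambda_M)|\ge r\}|,\qquad N_2=|\{z\in\bbT:|A_+\cap(z+\Lambda_\rho)|\ge r+7\}|.\]
The variable $N_1$ has mean $O(n^2/(\log n)^r)$. Its variance is $O(n^2)$, as it is a sum of indicators with bounded range of dependence. The mean of $|\Lambda_{M+\rho L}|\,N_2$ is $O(L^2n^2p_+^{r+7})=O(n^2/(\log n)^{r+1})$. By the inequalities of Chebyshev and Markov, there is $C'=C'(\cK)$ such that, with probability tending to $1$,
\[|[A]\setminus A|\le\frac{C'n^2}{(\log n)^r}\qquad\text{and}\qquad\tau>|A_-|\ge\frac{\eps n^2}{2\log n}.\]
Since $|A|=\tau-1$, the theorem follows with $C=2C'/\eps$.
\end{proof}

\section{Finding a large infected square}
\label{sec:square}

From now on a site is called \emph{infected} if it lies in $[A]$, and \emph{healthy} otherwise. One infected site is \emph{earlier} than another if it is infected at a strictly smaller step of the dynamics. Thus a site of $[A]\setminus A$ has at least $r$ earlier neighbours, while a healthy site has at most $r-1$ infected neighbours.

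To prove Proposition~\ref{prop:square}, fix $\rho$ and let $R$ be large. Suppose that $A\cap\Lambda_{3R}=\varnothing$ and $0\in[A]$, but that the conclusion fails. Put $I=[A]\cap\Lambda_R$. The \emph{depth} of an infected site is its Euclidean distance to the set of healthy sites. Each $x\in I$ has depth at most $2\rho$, and we fix a nearest healthy site $y(x)$. Then
\begin{equation}
\label{eq:fibres}
\text{the map $x\mapsto y(x)$ on $I$ takes each value at most $|\Lambda_{2\rho}|$ times.}
\end{equation}
We will show both that $|I|$ has order $R^2$ and that $|I|=O(R)$. In this section the constants in $O(R)$ may depend on $\cK$ and $\rho$, but not on $A$.

\subsection{Area and perimeter}

By a \emph{strip} we mean a closed horizontal or vertical strip of width $2s$ in $\bbR^2$.

\begin{lemma}
\label{lem:strip}
If a site $x\in[A]\setminus A$ lies in a strip $S$, then it has an earlier neighbour in $S$.
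\end{lemma}
\begin{proof}
The neighbours of $x$ outside $S$ all lie beyond the same boundary line of $S$. They therefore belong to $x+\cK^v$ for an axis direction $v$, and there are at most $r-1$ of them by Lemma~\ref{lem:K}(a).
\end{proof}

\begin{lemma}[Area bound]
\label{lem:area}
We have $|I|\ge\lfloor R/(3s)\rfloor\,\lfloor R/s\rfloor$.
\end{lemma}
\begin{proof}
Take an infected site and a strip containing it. Iterating Lemma~\ref{lem:strip} gives a path of distinct infected sites in the strip, with steps of length at most $s$. The path ends in $A$, and hence outside $\Lambda_{3R}$.

Apply this to the origin and the strip $[-s,s]\times\bbR$. By central symmetry we may assume that the path ends above $\Lambda_{3R}$. It then visits each of the disjoint strips $\bbR\times[3is,(3i+2)s]$ with $0\le i<\lfloor R/(3s)\rfloor$. In each of these strips, start a new path from a visited site. Its first $\lfloor R/s\rfloor$ sites lie in $I$.
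\end{proof}

For any site $x$, let $h(x)$ be the number of healthy sites in $x+\cK$. Each site of $I\cap\Lambda_{R-s}$ has $r$ earlier neighbours in $I$. Counting each pair of neighbours at its later site, we find at least $r|I|-O(R)$ such pairs in $I$. Consequently,
\begin{equation}
\label{eq:perimeter}
\sum_{x\in I}h(x)\le(|\cK|-1-2r)\,|I|+O(R).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:square} for the $\square$ and $\triangle$ models]
By Lemma~\ref{lem:K}(a) and \eqref{eq:perimeter}, only $O(R)$ healthy sites of $\Lambda_{R-1}$ have an infected neighbour. The same then holds in $\Lambda_{R+2\rho}$. Each $y(x)$ is such a site, since it has a neighbour strictly closer to $x$. So \eqref{eq:fibres} gives $|I|=O(R)$, which contradicts Lemma~\ref{lem:area} for large $R$.
\end{proof}

\subsection{Deep sites}

For the rest of the section, let $\cK=\cK_s$. By Lemma~\ref{lem:K}(a), as $s\to\infty$,
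\begin{equation}
\label{eq:half}
|\cK|=(\area(K)+o(1))s^2,\qquad r=(\area(K)/2+o(1))s^2,
\end{equation}
where $\area(K)\ge2$. All lower bounds imposed on $s$ will depend on $K$ alone. The next lemma follows the idea of \cite[Section~5.1]{HL}.

\begin{lemma}
\label{lem:deep}
At least $|I|/2-O(R)$ sites of $I$ have depth at least $s^{4/3}$.
\end{lemma}
\begin{proof}
Call an infected site \emph{shallow} if its depth is at most $s/20$. The set $\cK$ has at most $2s+1$ rows and as many columns, and each is an interval. So a unit step changes $h$ by at most $2s+1$, and $|h(x)-h(y)|\le5s\|x-y\|$ for all sites $x,y$. A healthy site has $h\ge|\cK|/2\ge s^2/2$, so a shallow site has $h\ge s^2/4$. By \eqref{eq:perimeter} and Lemma~\ref{lem:K}(a), the number $N$ of shallow sites in $\Lambda_{R+s^{4/3}}$ is at most $8|I|/s+O(R)$.

Suppose that $x\in I$ has depth $d\in(s/20,s^{4/3})$. The open disc with centre $x$ and radius $d$ has no healthy site. It contains an open disc of diameter $s/20$ with $y(x)$ on its boundary. Hence at least $s^2/1000$ shallow sites lie within distance $s^{4/3}$ of $x$. Each shallow site is within this distance of at most $4s^{8/3}$ sites, so there are at most $4000s^{2/3}N$ choices of $x$. The number of sites of $I$ with depth below $s^{4/3}$ is therefore at most $(1+4000s^{2/3})N\le|I|/2+O(R)$.
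\end{proof}

\subsection{Counting contacts}

\begin{definition}[Contact]
A healthy site $y$ is a \emph{contact} with \emph{normal} $\nu$ if $\|\nu\|=1$ and all sites in the open disc with centre $y-s^{4/3}\nu$ and radius $s^{4/3}$ are infected. Its \emph{slab} is $y+sW(\nu)$, where
\[W(\nu)=\{x\in\bbR^2:0\le\ip x\nu\le b(\nu)\},\qquad b(\nu)=\max_{k\in K}\ip k\nu.\]
\end{definition}

A point of $W(\nu)$ has at least half of its neighbourhood in $W(\nu)$:
\begin{equation}
\label{eq:slab}
\area\big((x+K)\cap W(\nu)\big)\ge\area(K)/2\qquad\text{for all }x\in W(\nu).
\end{equation}
Indeed, put $b=b(\nu)$ and let $g(a)$ be the length of the chord $\{k\in K:\ip k\nu=a\}$. The function $g$ is even and concave on $[-b,b]$, so it is non-increasing on $[0,b]$. With $t=\ip x\nu$, the left side of \eqref{eq:slab} equals $\int_0^tg+\int_0^{b-t}g\ge\int_0^bg=\area(K)/2$.

We next show that, at scale $s$, the slab of a contact is almost entirely healthy.

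\begin{lemma}
\label{lem:slab}
Let $s\to\infty$ along a sequence, with $A\subset\bbZ^2$ an arbitrary set depending on $s$. Suppose that $0$ is a contact with normal $\nu_s$, and that $\nu_s\to\nu$. Then $|[A]\cap sU|=o(s^2)$ for every bounded set $U\subset W(\nu)$.
\end{lemma}
\begin{proof}
Let $\ell$ be the line through $0$ perpendicular to $\nu$. For $z\in\ell$, let $U_z$ be the interior of $(z+K)\cap W(\nu)$. This is one of the two halves into which $\ell$ cuts $z+K$. Call $z\in\ell$ \emph{good} if the distance from $sz$ to the set of healthy sites is $o(s)$. The point $0$ is good.

Let $z$ be good. A healthy site has fewer than $r$ infected neighbours, so by \eqref{eq:half} the set $s(z+K)$ contains at most $(\area(K)/2+o(1))s^2$ infected sites. After scaling by $1/s$, the infected disc touching $0$ converges to the half-plane $\{x:\ip x\nu<0\}$. So the half of $s(z+K)$ opposite to $sU_z$ already contains $(\area(K)/2-o(1))s^2$ infected sites. Hence
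\begin{equation}
\label{eq:Uz}
|[A]\cap sU_z|=o(s^2).
\end{equation}

By \eqref{eq:Uz}, for every non-empty open $V\subset U_z$ the set $sV$ eventually contains a healthy site. As $U_z$ contains an open half-disc of radius $1/\sqrt2$ centred at $z$, all points of $\ell$ within distance $1/2$ of $z$ are good. It follows that every point of $\ell$ is good.

The open sets $U_z$ cover the interior of $W(\nu)$. By compactness, finitely many of them cover $U$, apart from two rectangles of arbitrarily small area along the boundary of $W(\nu)$. The lemma now follows from \eqref{eq:Uz}.
\end{proof}

\begin{lemma}[Perimeter bound]
\label{lem:contacts}
There are $O(R)$ contacts in $\Lambda_{2R}$.
\end{lemma}
\begin{proof}
We only use that $R\ge3s$ and $A\cap\Lambda_{3R}=\varnothing$. By rotation invariance, it is enough to count the contacts with a normal $\nu=(\nu_1,\nu_2)$ satisfying $|\nu_2|\ge|\nu_1|$. We show that, for $s$ large in terms of $K$, each column of $\Lambda_{2R}$ has at most $2\lceil s^2\rceil$ of them.

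Otherwise, some column contains three such contacts $y^-,y,y^+$, in this order and at mutual distances at least $s^2$. Let $S$ be the vertical strip centred on this column. The slabs $W^\pm$ of $y^\pm$ cross $S$ within vertical distance $3s$ of $y^\pm$. Let $P$ be the part of $S$ strictly between them (see Figure~\ref{fig:strips}). It contains an infected site, namely one of $y\pm(0,1)$. Let $u$ be a site of $P$ that is infected first. By Lemma~\ref{lem:strip}, $u$ has an earlier neighbour $w\in S$, and $w\notin P$. The segment $uw$ therefore meets one of the two slabs, and we may assume by central symmetry that it is $W^-$. If $\nu^-$ is the normal of $y^-$, then $|\ip{w-u}{\nu^-}|$ is at most the width $sb(\nu^-)$ of this slab, so $w\in W^-$. Neither $u$ nor $w$ lies in $A$, and neither has an earlier neighbour in $P$.

Suppose that this situation occurs for arbitrarily large $s$, with $A$ and $R$ depending on $s$. Translate so that $y^-=0$, and pass to a subsequence along which $\nu^-\to\nu$, $u/s\to\bar u$ and $w/s\to\bar w$. Since $\|y^+\|/s\to\infty$, the sets $P/s$ converge locally to the closed half-strip $\bar P$ consisting of the points of $[-1,1]\times\bbR$ on or above the upper boundary of $W(\nu)$. Moreover,
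\[\bar u\in\bar P,\qquad\bar w\in W(\nu)\cap([-1,1]\times\bbR),\qquad\bar u\in\bar w+K.\]

We claim that one of the points $\bar x\in\{\bar u,\bar w\}$ satisfies
\[\bar x\in W(\nu)\qquad\text{and}\qquad\delta:=\area\big((\bar x+K)\cap\bar P\big)>0.\]
For the second condition it suffices that $\bar P$ meets the interior of $\bar x+K$. If $\bar u\in W(\nu)$, we can thus take $\bar x=\bar u$. If not, the points of the open segment $\bar u\bar w$ close to $\bar u$ lie both in $\bar P$ and in the interior of $\bar w+K$, and we take $\bar x=\bar w$.

Let $x\in\{u,w\}$ be the corresponding site. None of its earlier neighbours lies in $P$, and by Lemma~\ref{lem:slab} only $o(s^2)$ of them lie in $sW(\nu)$. The sets $\bar P$ and $W(\nu)$ have disjoint interiors. By \eqref{eq:slab}, the site $x$ therefore has at most $(\area(K)/2-\delta+o(1))s^2$ earlier neighbours. By \eqref{eq:half} this is eventually less than $r$, a contradiction.
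\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square} for $\cK=\cK_s$]
If $x\in I$ has depth at least $s^{4/3}$, then $y(x)$ is a contact in $\Lambda_{2R}$. Lemmas~\ref{lem:deep} and~\ref{lem:contacts}, together with \eqref{eq:fibres}, give $|I|=O(R)$. This contradicts Lemma~\ref{lem:area} for large $R$.
\end{proof}

\section{Growing a droplet}
\label{sec:droplets}

It remains to prove Proposition~\ref{prop:growth}. The argument is a shortened form of the last stage of \cite[Section~5.4]{HL}, and it treats all models and all sides of a droplet alike.

\subsection{Droplets and extensions}

Let $\cQ$ be the set of primitive vectors perpendicular to some non-zero element of $\cK$. It contains the four axis directions. If $v\in\cQ$, then consecutive sites on a line perpendicular to $v$ are neighbours, by convexity.

\begin{definition}[Droplet]
A \emph{droplet} is a polygon
\[D=\{x\in\bbR^2:\ip xv\le l_v\text{ for all }v\in\cQ\},\qquad l\in\bbZ^{\cQ},\]
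such that, for every $v\in\cQ$, the \emph{$v$-side} $\{x\in D:\ip xv=l_v\}$ has length at least $s$. Its \emph{$v$-extension} $D^v$ is obtained by replacing $l_v$ with $l_v+1$.
\end{definition}

Fix a droplet $D_1\supset[-1,1]^2$. One is obtained by taking the polygon with normals $\cQ$ circumscribed about a large circle centred at $0$, and rounding each $l_v$ up. For every positive integer $i$, the dilate $iD_1$ is also a droplet.

Fix a large constant $C_0=C_0(\cK)$ and call a side \emph{long} if its length is at least $C_0$. If the $v$-side of $D$ is long, then $D^v$ is again a droplet, formed by attaching a thin trapezoid to this side. The two adjacent sides are lengthened by positive amounts that depend only on $v$ and are at most $C_0$. All sides other than these three are unchanged. The new sites form the set $J=(D^v\setminus D)\cap\bbZ^2$, which consists of all sites on the $v$-side of $D^v$.

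\begin{lemma}
\label{lem:extension}
Let $D$ be a droplet whose sites are all infected and whose $v$-side is long. Then one of the following holds:
\begin{enumerate}
\item[(i)] all sites of $J$ are infected;
\item[(ii)] $v$ is stable, and $y+k$ is healthy for all $y\in J$ and all $k\in\cK$ with $\ip kv\ge0$.
\end{enumerate}
In particular, \textup{(i)} holds if $J$ meets $A$.
\end{lemma}
\begin{proof}
Let $y\in J$ and $k\in\cK^v$. The droplet $D^v$ has two opposite sides parallel to $k$, both of length at least $s\ge\|k\|$. By convexity, all its chords parallel to $k$ have length at least $\|k\|$. One of these chords starts at $y$ and points in direction $k$, so $y+k\in D^v$. As $\ip{y+k}v\le l_v$, we get $y+k\in D$. Hence all of $y+\cK^v$ is infected.

If some $y\in J$ is healthy, it follows that $|\cK^v|=r-1$ and that the rest of $y+\cK$ is healthy. This includes the sites next to $y$ in $J$, so the same conclusion propagates along all of $J$.
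\end{proof}

\subsection{The final droplet}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Put $N=|\cQ|\,\lceil2C_0+6s+1\rceil^2$ and $j=N+\kappa$. Take $\rho\ge4sj$ so large that all sites of the droplet $\lceil2sj\rceil D_1$ lie in $\Lambda_\rho$, and are therefore infected. Start from this droplet and go through the directions $v\in\cQ$ cyclically. Perform the $v$-extension whenever the $v$-side is long and alternative (i) of Lemma~\ref{lem:extension} holds.

\medskip
\noindent\textbf{The growth stops.}
Suppose that a direction $v$ is used infinitely often, while an adjacent direction $v'$ is not. Then the length of the $v'$-side tends to infinity. The corresponding set $J$ eventually has at least $L$ sites and so meets $A$. Thus $v'$ is used again after its last use, which is absurd. So if the growth never stopped, every direction would be used infinitely often, and we would have $[A]=\bbZ^2$.

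Let $D$ be the final droplet. Each long side satisfies (ii), so its set $J$ avoids $A$ and has fewer than $L$ sites. Hence $D$ has diameter at most $C_1L$ for some $C_1=C_1(\cK)$.

\medskip
\noindent\textbf{Infection enters $D$ only near its vertices.}
Let $G$ be the set of infected sites outside $D$ that have a neighbour in $D$. Take $x\in G$ and a neighbour $x'\in D$. The segment from $x'$ to $x$ leaves $D$ at a point $q$ of some $v$-side with $\ip xv>l_v$. Suppose that $q$ is at distance more than $C_0+2s$ from both ends of this side. Then the side is long, so (ii) holds and $v$ is stable. Since
\[0\le\ip xv-l_v-1<\ip{x-x'}v,\]
Lemma~\ref{lem:K}(b) gives $k\in\cK$ with $\ip kv=\ip xv-l_v-1$. The site $y=x-k$ satisfies $\ip yv=l_v+1$ and $\|y-q\|\le2s$, so $y\in J$. By (ii), the site $x=y+k$ is healthy, a contradiction. Thus every site of $G$ is within distance $C_0+3s$ of a vertex of $D$, and $|G|\le N$.

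\medskip
\noindent\textbf{Finding the cluster.}
Let $Z=(A\cap D)\cup G$. All infected neighbours of a site of $D$ lie in $D\cup G$. By induction on the infection time, $[Z]$ therefore contains every site of $D$, and in particular $\Lambda_{2sj}$. By Lemma~\ref{lem:cluster}, there is $z\in Z$ such that $z+\Lambda_{4sj}$ contains at least $j$ sites of $Z$. At least $j-N=\kappa$ of these belong to $A$. Finally, $\|z\|\le C_1L+s\le\rho L$, provided that $\rho$ was also chosen to be at least $C_1+s$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:time}}
\label{app}

We use the standard estimates of \cite{AL}. The probability that $A_-$ is not $L$-dense is at most $n^2|\cK|(1-p_-)^L=o(1)$.

Let $j=\lceil\log n\rceil$. If $[A_-]=\bbT$, then by Lemma~\ref{lem:cluster} some translate of $\Lambda_{4sj}$ contains $j$ sites of $A_-$. For large $n$ this has probability at most
\[n^2\binom{|\Lambda_{4sj}|}{j}p_-^j\le n^2\left(81es^2jp_-\right)^j\le n^2\left(250s^2\eps\right)^j,\]
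which tends to $0$ if $\eps$ is small.

Now consider $A_+$. One passes from $iD_1$ to $(i+1)D_1$ by a fixed sequence of $m$ extensions, where $m$ is the sum of the parameters $l_v$ of $D_1$. If $i\ge i_0=i_0(\cK)$, all sides stay long during these extensions, and each of the $m$ sets $J$ has at least $i/2$ sites. Call $x\in\bbT$ a \emph{nucleus} if $A_+-x$ contains all sites of $i_0D_1$ and meets each of the sets $J$ with $i_0\le i\le2L$. All these sets are disjoint, so $x$ is a nucleus with probability at least
\[p_+^{|i_0D_1\cap\bbZ^2|}\prod_{i\ge1}\left(1-e^{-p_+i/2}\right)^m\ge p_+^{|i_0D_1\cap\bbZ^2|}\exp\left(\frac{2m}{p_+}\int_0^\infty\log\left(1-e^{-t}\right)\mathrm dt\right).\]
The integral converges and $1/p_+=\eps\log n$, so this is at least $1/n$ for small $\eps$ and large $n$. There are order $n^2/L^2$ sites for which these events are independent. Hence a nucleus exists with probability tending to $1$. If moreover $A_-\subset A_+$ is $L$-dense, then $A_+-x$ also meets every set $J$ with $i>2L$. Repeated use of Lemma~\ref{lem:extension} then gives $[A_+]=\bbT$.\qed

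\end{document}
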